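# QUANTUM CAYLEY–KLEIN ALGEBRAS IN ANY DIMENSION AND THEIR R-MATRICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The motion algebras of the $3^N$ Cayley–Klein geometries of dimension $N$ form a family depending on parameters $\kappa_1,\dots,\kappa_N$. For every $N\ge2$ we quantize the whole family by generators and relations. The coproduct, commutation rules, antipode, second order Casimir and fundamental representation are given in closed form, with no negative powers of the $\kappa_i$. We prove a Poincaré–Birkhoff–Witt theorem and recover the known deformations for $N=2,3$. The $R$-matrix problem is then solved for all these algebras. A universal $R$-matrix exists exactly when all $\kappa_i\neq0$, or $N=3$ and $\kappa_2\neq0$. The fundamental representation has an $R$-matrix in just one further case, $\kappa_1=\kappa_N=0$. Its sum with its dual always has one.

## 1. Introduction

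Quantum deformations of non-semisimple Lie algebras are often obtained by contracting the Drinfel'd–Jimbo algebras [1,2] together with their deformation parameter [3]. The Cayley–Klein (CK) scheme gathers $N$ contractions of $so(N+1)$ into one family, which includes the de Sitter, Poincaré and Galilei algebras. Ballesteros, Herranz, del Olmo and Santander [4] quantized this family for $N=2,3$. They raised two questions: how to continue to higher $N$, and whether the non-semisimple members have $R$-matrices, either universal or in a representation.

The first question has partial answers. The flat subfamily $\kappa_1=0$ was quantized for all $N$ in [5]. The Lie bialgebras for $N\le4$ were studied in [6], where it was observed that convergence of a contraction at first order seems to propagate to all orders. For $N=4$, the (anti-)de Sitter case was obtained as a Poisson–Hopf algebra in [7], and the whole family was treated at first order in [8]. Some quantization always exists by [9], but that construction gives no closed formulas.

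The work closest to ours is by Gromov, Kostyakov and Kuratov [10], who carry the $R$-matrix formalism of [11] over to CK groups of any dimension by means of nilpotent contraction parameters. Our starting point and our rescaling of the deformation parameter are theirs. Their matrices $L^\pm$ contain inverses of the nilpotent parameters and are interpreted as functionals. For general $N$ we know of no closed relations free of such inverses, and of no basis theorem.

As for the second question, $R$-matrices for the Heisenberg algebra (with an added generator) and for $iso(3)$ appear in [3]. Beisert, Hecht and Hoare [12] gave a closed universal $R$-matrix for $iso(3)$ and explained the obstruction for $iso(N)$, $N\ne3$. Related results for the Poincaré and Euclidean cases are in [6,13,14].

We answer both questions for all $N$ and all $\kappa_i$. The main point is that $\frac12(L^+-L^-)$ and $\frac12(L^++L^-)$, written in a Cartesian basis, contract entry by entry, like a sine and a cosine. Section 4 gives the resulting Hopf algebras, and Section 5 their $R$-matrices. The deformation parameter is formal throughout.

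## 2. The Cayley–Klein Lie algebras

Let $N\ge2$. Indices run over $0,\dots,N$, and $i'=N-i$. For $i\le j$ put $\kappa_{ij}=\kappa_{ji}=\kappa_{i+1}\cdots\kappa_j$, so that $\kappa_{ii}=1$. The CK algebra $\mathfrak g=\mathfrak g_\kappa$ has generators $J_{ij}$ $(i<j)$ and non-zero brackets
$$[J_{ij},J_{ik}]=\kappa_{ij}J_{jk},\qquad [J_{ij},J_{jk}]=-J_{ik},\qquad [J_{ik},J_{jk}]=\kappa_{jk}J_{ij}\qquad(i<j<k).\tag{2.1}$$
It acts faithfully on $V=\mathbb C^{N+1}$ by $D(J_{ij})=e_{ji}-\kappa_{ij}e_{ij}$. As in [4], we write $\mathrm C_\kappa(x)=\cos(\sqrt\kappa\,x)$ and $\mathrm S_\kappa(x)=\sin(\sqrt\kappa\,x)/\sqrt\kappa$. Both are power series in $\kappa$ and $x$.

Introduce square roots $\mu_i^2=\kappa_i$, and define $\mu_{ij}$ in the same way as $\kappa_{ij}$. Put
$$\Lambda=\mathbb C[\mu_1,\dots,\mu_N],\qquad \Lambda'=\Lambda[\mu_{0N}^{-1}].$$
Over $\Lambda'$ we have $J_{ij}=\mu_{ij}I_{ij}$, where the $I_{ij}=-I_{ji}$ generate $so(N+1)$ and act as $e_{ji}-e_{ij}$. The representation $D$ is this action in the basis $\mu_{0l}e_l$.

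To a walk $i_0,i_1,\dots,i_p$ on the indices we attach
$$\langle i_0i_1\cdots i_p\rangle=\frac{\mu_{i_0i_1}\mu_{i_1i_2}\cdots\mu_{i_{p-1}i_p}}{\mu_{i_0i_p}}.\tag{2.2}$$
*This is always a monomial in the $\kappa_m$ with non-negative exponents.* Indeed, the walk crosses the gap between $m-1$ and $m$ an odd number of times if that gap separates its endpoints, and an even number of times otherwise.

We also need the following symbols:

- $\theta_i=\operatorname{sign}(i-i')$ and $\eta_i=\mu_{0N}/\mu_{ii'}\in\Lambda$, so that $\eta_0=1$, $\eta_1=\mu_1\mu_N$, and so on.
- $\rho_i=\frac{N-1}2-i$ for $i<i'$, and $\rho_{i'}=-\rho_i$ for all $i$.
- $w_{ij}=1,\ \frac12$ or $0$, according as $|i-i'|$ is greater than, equal to or less than $|j-j'|$.

The Lie bialgebra to be quantized is the standard one (see [6,8] for $N\le4$). With $a\wedge b=a\otimes b-b\otimes a$, it is given by
$$\delta(u)=z\,[u\otimes1+1\otimes u,\ r],\qquad r=\sum_{s<k<s'}\eta_s\,J_{ks'}\wedge J_{sk}.\tag{2.3}$$

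Write $[[t]]=[t_{12},t_{13}]+[t_{12},t_{23}]+[t_{13},t_{23}]$. If $s\in\mathfrak g\wedge\mathfrak g$ and $t\in\operatorname{End}(V\otimes V)$ commutes with $\mathfrak g$, then
$$[[s+t]]=[[s]]+[[t]].\tag{2.4}$$
This holds because the mixed terms are $[t_{12},s_{13}+s_{23}]$, $[s_{12}+s_{13},t_{23}]$ and $[t_{13},s_{21}+s_{23}]$, and each vanishes.

## 3. The quantum orthogonal algebra in a Cartesian basis

A quantized universal enveloping (QUE) algebra of $\mathfrak g$ is a Hopf algebra, topologically free over the power series in the deformation parameter, whose classical limit is $U\mathfrak g$ [1]. Tensor products are completed.

We use the following standard facts about $U_h=U_h\,so(N+1)$, with $q=e^h$; see [11] and [15, Ch. 8]. This algebra has a universal $R$-matrix $\mathcal R$ and a vector representation $\pi$. Take a basis $f_a$ with $(f_a,f_b)=\delta_{ab'}$ and matrix units $E_{ab}$. Then $R=(\pi\otimes\pi)\mathcal R$ is
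$$R=\sum_{a,b}q^{\delta_{ab}-\delta_{ab'}}E_{aa}\otimes E_{bb}+(q-q^{-1})\sum_{a>b}\big(E_{ab}\otimes E_{ba}-q^{\rho_a-\rho_b}E_{ab}\otimes E_{a'b'}\big).$$
Let $P$ be the flip and $\check R=PR$. Then
$$\check R-\check R^{-1}=(q-q^{-1})(1-K),\qquad K=v\,v^*.\tag{3.1}$$
Here $v$ and $v^*$ are an invariant vector and an invariant covector of $V\otimes V$, both with components $\delta_{ab'}q^{-\rho_a}$.

The matrices $L^+=(\pi\otimes\mathrm{id})\mathcal R_{21}$ and $L^-=(\pi\otimes\mathrm{id})\mathcal R^{-1}$ are upper and lower triangular respectively. Their diagonal entries are $q^{\pm H_a}$, with $H_a=-H_{a'}$ primitive and $\pi(H_a)=E_{aa}-E_{a'a'}$. They satisfy $\Delta L^\pm_{ab}=\sum_cL^\pm_{ac}\otimes L^\pm_{cb}$ and
$$\check RL_2^\pm L_1^\pm=L_2^\pm L_1^\pm\check R,\qquad \check RL_2^+L_1^-=L_2^-L_1^+\check R,\qquad L_2^\pm L_1^\pm v=v.\tag{3.2}$$

Put $\iota=\sqrt{-1}$. We pass to the orthonormal basis $e_i$ defined by
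$$f_a=(e_a+\iota e_{a'})/\sqrt2,\qquad f_{a'}=(e_a-\iota e_{a'})/\sqrt2\qquad(a<a'),$$
with $f_a=e_a$ if $a=a'$. In this basis $\operatorname{diag}(q^{-\rho_a})$ becomes the orthogonal matrix
$$c_{ij}=\delta_{ij}\cosh(h\rho_i)+\iota\,\delta_{i'j}\sinh(h\rho_i).$$
Hence $v=\sum c_{ij}\,e_i\otimes e_j$ and $v^*(e_i\otimes e_j)=c_{ji}$. Define
$$A=\tfrac12(L^++L^-),\quad B=\tfrac12(L^+-L^-),\quad R_e=\tfrac12(R+R_{21}^{-1}),\quad R_o=\tfrac12(R-R_{21}^{-1}).$$

**Proposition 3.1.** *In the Cartesian basis, with $\gamma$ denoting the antipode,*
$$\Delta B_{ij}=\sum_k(A_{ik}\otimes B_{kj}+B_{ik}\otimes A_{kj}),\qquad \gamma(B_{ij})=\sum_{a,b}c_{ai}c_{bj}B_{ba},\tag{3.3}$$
$$A_{ij}=\delta_{ij}\big(1-\tfrac14(B_{ii'}-B_{i'i})^2\big)^{1/2}+\iota\,(w_{ij}\theta_iB_{i'j}+w_{ji}\theta_jB_{ij'}),\tag{3.4}$$
$$\sum_{a,b}c_{ab}(B_{jb}A_{ia}+A_{jb}B_{ia})=0,\tag{3.5}$$
$$[PR_e,\,B_2B_1]=\sinh h\,\big\{(1-K)B_2A_1-A_2B_1(1-K)\big\},\tag{3.6}$$
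$$\pi(A_{ij})_{kl}=(R_e)_{ki,lj},\qquad \pi(B_{ij})_{kl}=(R_o)_{ki,lj}=\sinh h\,(\delta_{il}\delta_{jk}-c_{ik}c_{jl}).\tag{3.7}$$

*Proof.* The last relation in (3.2) reads $\sum c_{ab}L^\pm_{jb}L^\pm_{ia}=c_{ij}$. Subtracting the two cases gives (3.5). The same relation gives $\gamma(L^\pm)=(L^\pm)^{-1}=c^T(L^\pm)^Tc$. Together with the coproduct of $L^\pm$, this proves (3.3). Formula (3.7) follows from the definition of $L^\pm$ and (3.1).

For (3.4), work first in the basis $f_a$, and put $\sigma=\operatorname{diag}(\sigma_a)$ with $\sigma_a=-\theta_a$. Triangularity says that
$$A_{ab}=\delta_{ab}\cosh(hH_a)+\operatorname{sign}(b-a)B_{ab},\qquad\text{where}\quad \operatorname{sign}(b-a)=w_{ab}\sigma_a-w_{ba}\sigma_b .$$
Both $w_{ab}$ and $\cosh(hH_a)$ depend only on the pairs $\{a,a'\}$ and $\{b,b'\}$, and the change of basis preserves these pairs. In the Cartesian basis we therefore have
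$$A_{ij}=\delta_{ij}\cosh(hH_i)+w_{ij}(\sigma B)_{ij}-w_{ji}(B\sigma)_{ij},\qquad \sigma_{ij}=\iota\theta_i\delta_{i'j}.$$
For $i<i'$, the trace of $\sigma B$ over the pair $\{i,i'\}$ gives
$$2\sinh(hH_i)=\iota\,(B_{ii'}-B_{i'i}).\tag{3.8}$$
This proves (3.4).

For (3.6), put $M=L_2^+L_1^-$ and $M'=L_2^-L_1^+$. Adding $\check RM=M'\check R$ and $\check R^{-1}M'=M\check R^{-1}$ gives
$$[PR_e,\,M+M']=-PR_o(M-M')-(M-M')PR_o .$$
Here $M+M'=2(A_2A_1-B_2B_1)$ and $M-M'=2(B_2A_1-A_2B_1)$. By (3.2), $\check R$ commutes with $A_2A_1+B_2B_1$ and with $B_2A_1+A_2B_1$. The left side thus equals $-4[PR_e,B_2B_1]$, and the right side equals $-4(PR_oB_2A_1-A_2B_1PR_o)$. Finally, $PR_o=\sinh h\,(1-K)$. ∎

From now on we set
$$h=\iota z\mu_{0N}.$$
Let $\mathcal U$ be the QUE algebra over $\Lambda'[[z]]$ obtained from $U_h$ by this substitution.

**Corollary 3.1.** *We have $B_{ij}=hI_{ij}+O(h^2)$ and $\mathcal R=1+zr+ht_0+O(h^2)$, where $t_0=-\sum_{i<j}I_{ij}\otimes I_{ij}$. Moreover*
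$$\Omega:=[[r]]=\sum_{i<j<k}\kappa_{0i}\kappa_{kN}\,J_{ij}\wedge J_{ik}\wedge J_{jk},\tag{3.9}$$
*and $\Omega\ne0$ for all values of the $\kappa_i$.*

*Proof.* Write the first order term of $\mathcal R$ as $h(t_0+r_0)$, with $t_0$ symmetric and $r_0$ skew. Modulo $h^2$ we have $B=h(\pi\otimes\mathrm{id})t_0$ and $A=1-h(\pi\otimes\mathrm{id})r_0$. Now (3.7) gives $B_{ij}$ and $t_0$, and (3.4) gives
$$hr_0=-z\mu_{0N}\sum_{w_{ij}=1}\theta_i\,I_{ij}\otimes I_{i'j}=zr .$$
Since $[[t_0+r_0]]=0$, (2.4) yields $[[r]]=\kappa_{0N}[[t_0]]$. By invariance,
$$[[t_0]]=[(t_0)_{13},(t_0)_{23}]=\sum_{i<j<k}I_{ij}\wedge I_{ik}\wedge I_{jk}.$$
This is (3.9). The terms with $i=0$ and $k=N$ have coefficient $1$. ∎

## 4. QUE Cayley–Klein algebras in dimension N

Put $\nu=\mathrm S_{\kappa_{0N}}(z)/z$. Let $\chi_{ik}=\mathrm C_{\kappa_{0N}}(z)$ if $i\ne i'$ and $k\in\{i,i'\}$, and let $\chi_{ik}=1$ otherwise. The structure constants are the following elements of $\Lambda[[z]]$:
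$$\begin{aligned}
G_{ij}(z)&=\delta_{ij}\,\mathrm C_{\kappa_{0N}}(\rho_iz)-\delta_{i'j}\,\eta_i\,\mathrm S_{\kappa_{0N}}(\rho_iz),\\
x^{ij}_{kl}&=\nu\,\big(\delta_{il}\delta_{jk}-\langle kijl\rangle\,G_{ik}G_{jl}\big),\\
y^{ij}_{kl}&=\delta_{ij}\delta_{kl}\,\chi_{ik}-z\big(w_{ij}\theta_i\eta_i\,x^{i'j}_{kl}+w_{ji}\theta_j\eta_j\,x^{ij'}_{kl}\big).
\end{aligned}\tag{4.1}$$
Take generators $X_{ij}$, $0\le i,j\le N$, and abbreviate
$$Y_{ij}=\delta_{ij}\big(1+\tfrac14z^2\eta_i^2(X_{ii'}-X_{i'i})^2\big)^{1/2}-z\big(w_{ij}\theta_i\eta_iX_{i'j}+w_{ji}\theta_j\eta_jX_{ij'}\big).\tag{4.2}$$

**Theorem 4.1.** *Let $U_z\mathfrak g_\kappa$ be the $z$-adically complete $\Lambda[[z]]$-algebra with generators $X_{ij}$ and relations*
$$\sum_{a,b}G_{ab}\big(\langle jiab\rangle X_{jb}Y_{ia}+\langle ijba\rangle Y_{jb}X_{ia}\big)=0,\tag{4.3}$$
$$\begin{aligned}
&\sum_{a,b}\Big(\langle aij\rangle\langle bkl\rangle\,y^{ia}_{kb}\,X_{aj}X_{bl}-\langle ija\rangle\langle klb\rangle\,y^{aj}_{bl}\,X_{kb}X_{ia}\Big)\\
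&\qquad=\nu\Big(\langle klij\rangle X_{kj}Y_{il}-\langle ijkl\rangle Y_{kj}X_{il}\\
&\qquad\qquad-G_{ik}\sum_{a,b}\langle balkij\rangle G_{ba}X_{bj}Y_{al}+G_{jl}\sum_{a,b}\langle ijlkba\rangle G_{ab}Y_{kb}X_{ia}\Big).
\end{aligned}\tag{4.4}$$
*The ordered monomials in the $X_{ij}$ with $i<j$ form a topological basis of this algebra. With the coproduct*
$$\Delta X_{ij}=\sum_k\big(\langle kij\rangle\,Y_{ik}\otimes X_{kj}+\langle ijk\rangle\,X_{ik}\otimes Y_{kj}\big)\tag{4.5}$$
*it is a QUE algebra of $\mathfrak g_\kappa$, with $X_{ij}\equiv J_{ij}\pmod z$ for $i<j$ and with cocommutator (2.3). All this remains true when the $\mu_i$ are given arbitrary complex values, zero included.*

*Proof. The relations hold in $\mathcal U$.* Put
$$X_{ij}=\mu_{ij}B_{ij}/h,\qquad Y_{ij}=A_{ij}/\mu_{ij},\tag{4.6}$$
and note that $c_{ij}=\mu_{ij}G_{ij}$. If $w_{ij}\ne0$, then $j$ lies between $i$ and $i'$, so $\mu_{ij}\mu_{i'j}=\mu_{ii'}$. Hence (3.4) becomes (4.2).

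Formula (3.7) gives $\pi(X_{ij})_{kl}=\mu_{kl}\,x^{ij}_{kl}$. Apply $\pi$ to (4.2), where the square root is $\cosh(hH_i)$. This gives $\pi(Y_{ij})_{kl}=\mu_{kl}\,y^{ij}_{kl}$, that is,
$$(R_e)_{ki,lj}=\mu_{ij}\mu_{kl}\,y^{ij}_{kl}.\tag{4.7}$$

Multiplying (3.5) by $\mu_{ij}/h$ gives (4.3). The entry of (3.6) in row $(i,k)$ and column $(l,j)$ is
$$\begin{aligned}
&\sum_{a,b}\big(\pi(A_{ia})_{kb}B_{aj}B_{bl}-\pi(A_{aj})_{bl}B_{kb}B_{ia}\big)\\
&\quad=\sinh h\Big(B_{kj}A_{il}-A_{kj}B_{il}-c_{ik}\sum_{a,b}c_{ba}B_{bj}A_{al}+c_{jl}\sum_{a,b}c_{ab}A_{kb}B_{ia}\Big).
\end{aligned}$$
Multiplying it by $\mu_{ij}\mu_{kl}/h^2$ gives (4.4). In each term the factors $\mu$ combine into the walks displayed there. We obtain a homomorphism $U_z\mathfrak g_\kappa\to\mathcal U$.

*The basis.* Modulo $z$ we have $Y_{ij}=G_{ij}=\delta_{ij}$, $y^{ij}_{kl}=\delta_{ij}\delta_{kl}$ and $\nu=1$. The relations reduce to $X_{ij}+X_{ji}=0$ and
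$$[X_{ij},X_{kl}]=\delta_{il}\langle kij\rangle X_{kj}-\delta_{jk}\langle ijl\rangle X_{il}-\delta_{ik}\langle lij\rangle X_{lj}+\delta_{jl}\langle ijk\rangle X_{ik},$$
which is (2.1). So $U_z\mathfrak g_\kappa/(z)=U\mathfrak g_\kappa$. By completeness, every element can be written as $\sum_nz^nu_n$, where each $u_n$ is a finite $\Lambda$-combination of ordered monomials.

Suppose such a sum vanishes in $\mathcal U$. By Corollary 3.1, its first non-zero $u_n$ would give a linear relation between ordered monomials in the $\mu_{ij}I_{ij}$ in $\Lambda'\otimes U\,so(N+1)$. The classical Poincaré–Birkhoff–Witt theorem excludes this. Hence the ordered monomials form a basis, and $U_z\mathfrak g_\kappa$ embeds in $\mathcal U$. The same holds for tensor powers.

*The Hopf structure.* By (3.3), the coproduct and antipode of $\mathcal U$ act on $X_{ij}$ by (4.5) and by (4.8) below. They preserve $U_z\mathfrak g_\kappa$, which is therefore a Hopf algebra. Its cocommutator is given by Corollary 3.1. Since it is topologically free over $\Lambda[[z]]$, specializing the $\mu_i$ preserves both the basis and the Hopf structure. ∎

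**Corollary 4.1.** *The counit and antipode are*
$$\epsilon(X_{ij})=0,\qquad \gamma(X_{ij})=\sum_{a,b}\langle aijb\rangle\,G_{ai}G_{bj}\,X_{ba}.\tag{4.8}$$

**Corollary 4.2.** *The element*
$$\mathcal C_z=\frac12\sum_{i,j,k}\frac{\kappa_{0N}}{\langle ikj\rangle}\,G_{ij}(2z)\,X_{ik}\,\gamma(X_{kj})$$
*is central in $U_z\mathfrak g_\kappa$. Its classical limit is the Casimir $\sum_{i<k}\kappa_{0i}\kappa_{kN}J_{ik}^2$.*

*Proof.* Each $\kappa_m$ occurs at most once in $\langle ikj\rangle$, so the coefficients lie in $\Lambda[[z]]$. The matrix $L^+\gamma(L^-)=(\pi\otimes\mathrm{id})(\mathcal R_{21}\mathcal R)$ commutes with $(\pi\otimes\mathrm{id})\Delta(\mathcal U)$. So does its inverse $L^-\gamma(L^+)$, and so does their sum, which is $2-4B\gamma(B)$. Contracting $B\gamma(B)$ with the invariants $v$ and $v^*$ gives the central element $\sum(c^2)_{ij}B_{ik}\gamma(B_{kj})$. This element equals $2h^2\mathcal C_z/\kappa_{0N}$. ∎

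Writing $\pi$ in the bases $\mu_{0l}e_l$ and $\mu_{lN}e_l$ gives the following.

**Proposition 4.1.** *The formulas*
$$D_q(X_{ij})_{kl}=\langle 0lk\rangle\,x^{ij}_{kl},\qquad D_q'(X_{ij})_{kl}=\langle Nlk\rangle\,x^{ij}_{kl}$$
*define representations of $U_z\mathfrak g_\kappa$. They deform $D$ and its dual $-D^T$ respectively.*

The coefficients of (4.1)–(4.5) are polynomials with rational coefficients in the $\kappa_i$ and in the $\eta_s$ with $s<s'$. The Hopf algebra is therefore real whenever these numbers are real. By (3.8),
$$\tfrac12(X_{ss'}-X_{s's})=\mathrm S_{-z^2\eta_s^2}(\hat J_{ss'}),$$
where the $\hat J_{ss'}$ are commuting primitive elements. These are the generalized sines found in [4].

To compare with [4], we characterize $U_z\mathfrak g_\kappa$ inside $\mathcal U$. Let $\Lambda_1$ be $\Lambda$ with some (possibly none) of the $\mu_m$ inverted.

**Proposition 4.2.** *An element $u\in\mathcal U^{\otimes p}$ has coordinates in $\Lambda_1[[z]]$, relative to the basis of Theorem 4.1, if and only if its matrices in all the representations $D_q^{\otimes k_1}\otimes\dots\otimes D_q^{\otimes k_p}$ have entries in $\Lambda_1[[z]]$.*

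*Proof.* Necessity follows from Theorem 4.1 and Proposition 4.1. Conversely, write $u=\sum z^nu_n$, and suppose that $u_n$ is the first term with a coefficient outside $\Lambda_1$. Subtract the earlier terms and take the coefficient of $z^n$. We find that $u_n$, read in $\Lambda'\otimes(U\mathfrak g_\kappa)^{\otimes p}$, has matrices over $\Lambda_1$ in all tensor powers of $D$.

Some $\mu_m$ that is not invertible in $\Lambda_1$ occurs in a denominator of $u_n$. Multiply $u_n$ by the least power of $\mu_m$ that clears it, and set $\mu_m=0$. The result is a non-zero element of a tensor power of the contracted enveloping algebra, and it vanishes in all tensor powers of $D$.

This is impossible, because $D$ is faithful and $U\mathfrak{gl}(V)$ acts faithfully on $\bigoplus_kV^{\otimes k}$. Indeed, an invariant differential operator on $GL(V)$ is determined by its action on polynomials. ∎

**Theorem 4.2.** *Let $\hat I_{ij}\in U_h$ be any lifts of the $I_{ij}$. Suppose that the closed $\Lambda[[z]]$-subalgebra $U'\subset\mathcal U$ generated by the $\mu_{ij}\hat I_{ij}$ is stable under the coproduct. Then $U'=U_z\mathfrak g_\kappa$. In particular, for $N=2,3$ the Hopf algebra $U_z\mathfrak g_\kappa$ is isomorphic to those of [4, Theorems 4.1 and 4.2].*

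*Proof.* The entries of $D_q(\mu_{ij}\hat I_{ij})-D(J_{ij})$ are multiples of $h/\mu_{0k}\in\Lambda[z]$. So $U'$ acts by matrices over $\Lambda[[z]]$ in $D_q$ and, being stable under $\Delta$, in all its tensor powers. By Proposition 4.2, $U'\subset U_z\mathfrak g_\kappa$. The generators of $U'$ agree with the $X_{ij}$ modulo $z$, so equality holds.

The algebras of [4] arise from their members with all $\kappa_i=1$ by the substitutions $J_{ij}=\mu_{ij}\hat I_{ij}$ and $z\mapsto z\mu_{0N}$. For $N=2$ that member is $U_h\,sl(2)$, with Chevalley generators proportional to $J_{01}\pm\iota J_{12}$. For $N=3$ it consists of two commuting copies, generated by the triples $(J_{03}\pm J_{12},\ J_{01}\pm J_{23},\ J_{02}\mp J_{13})$.

In both cases the Cartan subalgebra and the cocommutator (2.3) are the same as ours. Matching Chevalley generators therefore gives an isomorphism with $U_h$ that is the identity modulo $h$. The algebra of [4] then maps onto $U'=U_z\mathfrak g_\kappa$. This map is the identity modulo $z$ and its target is topologically free, so it is an isomorphism. ∎

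## 5. Quasitriangularity and R-matrices

In this section the $\mu_i$ have fixed complex values. A universal $R$-matrix is an invertible element $\mathcal R$ such that
$$\mathcal R\,\Delta(u)=\Delta^{op}(u)\,\mathcal R,\qquad(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}.\tag{5.1}$$
An *$R$-matrix of a representation* $W$ is a matrix $R\equiv1\pmod z$ on $W\otimes W$ that satisfies the first equation of (5.1) and the quantum Yang–Baxter equation
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\tag{5.2}$$
The matrix elements of $W$ then obey the quantum group relations $RT_1T_2=T_2T_1R$.

**Theorem 5.1.** *$U_z\mathfrak g_\kappa$ has a universal $R$-matrix if and only if*
$$\kappa_1\cdots\kappa_N\ne0,\qquad\text{or}\qquad N=3\ \text{ and }\ \kappa_2\ne0.\tag{5.3}$$
*If (5.3) fails, then every quasitriangular QUE algebra of $\mathfrak g_\kappa$ has a cocommutator defined by a skew solution of $[[s]]=0$.*

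**Theorem 5.2.** *The fundamental representation $D_q$ has an $R$-matrix if and only if (5.3) holds or $\kappa_1=\kappa_N=0$.*

Both proofs use a description of the invariant tensors. If $\kappa_m=0$, give $V_0=\operatorname{span}(e_0,\dots,e_{m-1})$ degree $0$ and $V_1=\operatorname{span}(e_m,\dots,e_N)$ degree $1$. We identify $\mathfrak g$ with $D(\mathfrak g)$. Then $\mathfrak g$ has components of degrees $0$ and $1$, the latter being the whole abelian algebra $\mathfrak p=\operatorname{Hom}(V_0,V_1)$. Put $n=e_{N0}$, $n_1=n\otimes1$ and $n_2=1\otimes n$.

**Lemma 5.1.** *Let $\kappa_m=0$, and let $t\in\operatorname{End}(V\otimes V)$ commute with $\mathfrak g$.*

*(i) $t$ is the sum of $a+bP$, for some scalars $a,b$, and terms of positive degree.*

*(ii) Suppose that either (A) $2\le m\le N-1$, or (B) $m\in\{1,N\}$, $N\ne3$, and no other parameter vanishes. Then*
$$t=a+bP+t_1+t_2,$$
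*where $t_2\in\mathfrak p\otimes\mathfrak p$ and $t_1$ is a combination of $n_1,n_2,n_1P,n_2P$. Moreover $t_1=0$ unless $\kappa_1=\kappa_N=0$.*

*Proof.* As a $GL(V)$-module, $\operatorname{End}(V\otimes V)$ is the direct sum of:

- two trivial modules, spanned by $1$ and $P$;
- four adjoint modules, formed by $u\otimes1$, $1\otimes u$, $(u\otimes1)P$ and $(1\otimes u)P$ with $u\in\mathfrak{sl}(V)$;
- the traceless parts of $E\otimes F^*$, for $E,F\in\{S^2V,\wedge^2V\}$, each of which is irreducible or zero.

Each component of $t$ commutes with $\mathfrak g$. The $\mathfrak p$-invariants of an irreducible module form its part of top degree, and this degree is positive unless the module is trivial. This proves (i).

An adjoint component of $t$ is thus given by some $u=\sum_{i<m\le j}u_{ij}J_{ij}\in\mathfrak p$ that is central in $\mathfrak g$. Commuting $u$ with $J_{0i}$ $(0<i<m)$ and with $J_{jN}$ $(m\le j<N)$ shows that only $u_{0N}$ can be non-zero. By (2.1), $J_{0N}=n$ is central only if $\kappa_1=\kappa_N=0$.

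It remains to treat the traceless parts. In case (A), both $V_0$ and $V_1$ have dimension at least $2$. Every traceless part then reaches degree $2$, and the degree $2$ part of $\operatorname{End}(V\otimes V)$ is $\mathfrak p\otimes\mathfrak p$.

In case (B) the top degree may be $1$. Here $\mathfrak g$ contains $so(N)$. The degree $1$ part of $\operatorname{End}(V\otimes V)$ is a sum of copies of the vector representation of $so(N)$ and of its tensor cube. For $N\neq3$ these contain no invariants. ∎

Expand an $R$-matrix of $D_q$ as $1+z(r+t)+O(z^2)$. The first equation of (5.1) says that $t$ commutes with $\mathfrak g$. By (2.4), the term in $z^2$ of (5.2) is
$$[[t]]=-\Omega\ne0.\tag{5.4}$$
A universal $R$-matrix has the same expansion, with $t\in\mathfrak g\otimes\mathfrak g$ [1].

*Proof of Theorem 5.1. Necessity.* Suppose that (5.3) fails. We show that $[[t]]=0$ for every invariant $t\in\mathfrak g\otimes\mathfrak g$, which contradicts (5.4). This also gives the second assertion, by applying (2.4) to the skew and symmetric parts of any classical $r$-matrix.

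Assume first that (A) or (B) holds for some $m$. Matrices in $\mathfrak g$ have zero diagonal, so $t$ contains no term $e_{kl}\otimes e_{ii}$ or $e_{ii}\otimes e_{kl}$. The coefficients of $e_{00}\otimes e_{11}$ and $e_{00}\otimes e_{00}$ give $a=b=0$. Those of $n\otimes e_{11}$, $e_{11}\otimes n$, $n\otimes e_{00}$ and $n\otimes e_{NN}$ give $t_1=0$. Hence $t\in\mathfrak p\otimes\mathfrak p$, and $[[t]]=0$.

In the remaining case $\kappa_1=\kappa_N=0$, no other parameter vanishes, and $N\ne3$. Then
$$\mathfrak g=so(N-1)\oplus Z\oplus\mathbb Cn,\qquad Z=\operatorname{span}(J_{0j},J_{jN}:0<j<N).$$
The element $n$ is central, and the bracket $Z\times Z\to\mathbb Cn$ is non-degenerate. Apply Lemma 5.1(i) with $m=1$ and with $m=N$; as before $a=b=0$. This gives
$$t=t'+n\otimes u+u'\otimes n,\qquad t'\in Z\otimes Z,\quad u,u'\in\mathfrak g.$$
The $so(N-1)$ components of $u$ and $u'$ are central in $so(N-1)$, so they vanish because $N\neq3$. Invariance under $Z$ then forces $t'=0$ and $u+u'\in\mathbb Cn$. Thus $[[t]]=n\otimes[u,u']\otimes n=0$.

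*Sufficiency.* If all $\kappa_i\ne0$, specialize the element $\mathcal R$ of Section 3.

If $N=3$, then $U_h=U_h\,sl(2)\otimes U_h\,sl(2)$ and $\mathcal R=\mathcal R^{(1)}\mathcal R^{(2)}$. As in the treatment of $iso(3)$ in [3,12], we use the other universal $R$-matrix
$$\mathcal R'=\mathcal R^{(1)}\big(\mathcal R^{(2)}_{21}\big)^{-1}.$$
In its first order term, $t_0$ is replaced by the difference of its components in the two simple ideals. With $a\cdot b=a\otimes b+b\otimes a$, this gives
$$\mathcal R'=1+zr\pm\iota z\mu_2^{-1}\big(\kappa_2J_{01}\cdot J_{23}-J_{02}\cdot J_{13}+J_{03}\cdot J_{12}\big)+O(h^2).$$

Passing from $\pi\otimes\pi$ to $D_q\otimes D_q$ introduces denominators dividing $\kappa_{0N}$, and $h^2=-z^2\kappa_{0N}$ cancels them. So $(D_q\otimes D_q)\mathcal R'$ has entries in $\Lambda[\mu_2^{-1}][[z]]$. By (5.1), the matrix of $\mathcal R'$ in $D_q^{\otimes k}\otimes D_q^{\otimes l}$ is a product of copies of this matrix. Proposition 4.2 now shows that $\mathcal R'$ is defined over $\Lambda[\mu_2^{-1}]$. It can therefore be specialized whenever $\kappa_2\ne0$. ∎

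*Proof of Theorem 5.2. Necessity.* If neither condition holds, then (A) or (B) holds for some $m$, and $t=a+bP+t_2$. Every non-zero term of (3.9) has $i<m\le k$, so $\Omega$ is homogeneous of degree $2$. The degree $0$ part of $[[t]]$ is $b^2[P_{13},P_{23}]$, so (5.4) forces $b=0$. But then $[[t]]=[[t_2]]=0$, a contradiction.

*Sufficiency.* Under (5.3), use Theorem 5.1. Suppose now that $\kappa_1=\kappa_N=0$. Let $a_j=e_{Nj}$, $b_j=e_{j0}$ and $\Pi=\sum e_{jj}$, where sums run over $0<j<N$. Then $r=\sum a_j\wedge b_j$. We claim that
$$R=1+z\tilde r,\qquad \tilde r=2\sum a_j\otimes b_j-n\otimes\Pi-\Pi\otimes n=r+(n_1+n_2)(P-1)\tag{5.5}$$
is an $R$-matrix of $D_q$. The tensor $\tilde r$ is the familiar oscillator $r$-matrix (compare [3]).

We have $[a_j,b_k]=\delta_{jk}n$, $[\Pi,a_j]=-a_j$ and $[\Pi,b_j]=b_j$, and $n$ commutes with all these matrices. Omitting tensor signs and the sum over $j$, the three terms of $[[\tilde r]]$ are
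$$2\,a_jnb_j-2\,a_jb_jn,\qquad 2\,a_jb_jn+2\,na_jb_j-4\,a_jnb_j,\qquad 2\,a_jnb_j-2\,na_jb_j .$$
Their sum is zero.

Next give $e_0,e_j,e_N$ the levels $0,1,2$. Then $\tilde r$ raises the total level by $2$. A product of three factors $\tilde r$ on $V^{\otimes3}$ can therefore be non-zero only on $e_0^{\otimes3}$, and each factor annihilates that vector. This proves (5.2).

It remains to check the intertwining property. Let $\hat R$ be $R_e$ written in the basis of $D_q\otimes D_q$. By (4.7) its entries are $\langle0lk\rangle\langle0ji\rangle y^{ij}_{kl}\in\Lambda[[z]]$. It intertwines $\Delta$ and $\Delta^{op}$, because both summands of $R_e$ do. The coefficient of $z^p$ in its $(ki,lj)$ entry is a constant multiple of
$$\mu_{0N}^p\,\mu_{0l}\mu_{0j}/(\mu_{0k}\mu_{0i}).$$
For $p\ge2$ this survives at $\mu_1=\mu_N=0$ only if $p=2$, $l=j=0$ and $k=i=N$. Hence $\hat R=1+zr+\beta z^2n_1n_2$ for some scalar $\beta$. Since $n_1r=n_2r=0$ and $n^2=0$,
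$$R=\big(1-z(n_1+n_2)-\beta z^2n_1n_2\big)\hat R+z(n_1+n_2)P.$$
By Proposition 4.1, every $D_q(X_{ij})$ has zero first row and zero last column, so it commutes with $n$. Both terms on the right therefore intertwine $\Delta$ and $\Delta^{op}$. ∎

The obstruction disappears when the representation is doubled. We use the block matrix built from $\mathcal R$ and $\mathcal R_{21}^{-1}$ that is familiar from the quantum double [1,11].

**Theorem 5.3.** *For all $N$ and all $\kappa_i$, the representation $D_q\oplus D'_q$ has an $R$-matrix. Label its two summands by $\alpha,\beta\in\{0,N\}$. The matrix $\mathbf R$ preserves the first label, and its entries are*
$$\mathbf R_{(\alpha k)(\beta'i),\,(\alpha l)(\beta j)}=\langle\alpha lk\rangle\Big(\delta_{\beta\beta'}\langle\beta ji\rangle\,y^{ij}_{kl}+\iota z\,(1-\delta_{\beta\beta'})\langle i\beta j\rangle\,x^{ij}_{kl}\Big),\tag{5.6}$$
*where $\beta'$ also ranges over $\{0,N\}$.*

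*Proof.* Work over $\Lambda'$. There the representation is $\pi\otimes1$ on $V\otimes\mathbb C^2$, written in the basis $\mu_{\alpha l}\,e_l\otimes u_\alpha$. Let $\tau$ exchange $u_0$ and $u_N$, and put $\mathbf R=R_e+R_o\tau_2$. By (3.7) and (4.7), its entries are (5.6).

On the eigenspaces $\tau_2=\pm1$, $\mathbf R$ is the image $R^\pm$ of the universal $R$-matrix $\mathcal R^+=\mathcal R$ or $\mathcal R^-=\mathcal R_{21}^{-1}$. So it intertwines $\Delta$ and $\Delta^{op}$. On the joint eigenspace $\tau_2=\xi$, $\tau_3=\zeta$, equation (5.2) reads
$$R^\xi_{12}R^\zeta_{13}R^\zeta_{23}=R^\zeta_{23}R^\zeta_{13}R^\xi_{12}.$$
This holds because $\mathcal R^\zeta_{13}\mathcal R^\zeta_{23}=(\Delta\otimes\mathrm{id})\mathcal R^\zeta$, and $\mathcal R^\xi$ intertwines $\Delta$ and $\Delta^{op}$. The entries (5.6) lie in $\Lambda[[z]]$, so these identities survive every specialization. ∎

For example, take $\kappa_i\in\{0,\pm1\}$. Of the $27$ algebras with $N=3$, exactly $18$ are quasitriangular. None of the $65$ non-semisimple algebras with $N=4$ is quasitriangular, and exactly $9$ of them have an $R$-matrix in the fundamental representation. In every case, (5.6) gives $RTT$ relations with a matrix that solves the Yang–Baxter equation.
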